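# Collapse and release in a regularized MEMS model on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical model of an electrostatically actuated membrane breaks down when the membrane touches the ground plate. A regularization due to Lindsay, Lega, and Glasner, involving a small parameter $\varepsilon$, continues it past that event. The singular limit $\varepsilon\to0$ has so far been treated rigorously for steady states on an interval.

We determine both switching events of the device on an arbitrary smooth domain, in any dimension. After touchdown, the membrane collapses within a time of order $\sqrt\varepsilon$. The contact region converges to a growing neighborhood of the touchdown set, in the degenerate metric defined by the touchdown profile. This holds at every voltage above pull-in for an initially flat membrane, and at almost every voltage causing touchdown for any other initial shape. The voltage at which the membrane is released is governed by the interior Bernoulli constant of the domain. On convex domains in dimension two or higher we also find the logarithmic switchback term, whose sign is opposite to the one found on an interval.

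## 1. Introduction

Many Micro-Electro Mechanical Systems (MEMS) are switches: a voltage pulls an elastic membrane onto a plate, and the membrane springs back once the voltage has been lowered far enough [21]. We write $u$ for the gap between membrane and plate, which is $1+u$ in the notation of [14, 17]. The model of Lindsay, Lega, and Glasner [17] reads

$$
u_t=\Delta u-f_\varepsilon(u)\ \text{ in }\Omega,\qquad u=1\ \text{ on }\partial\Omega,\qquad f_\varepsilon(u)=\frac{\lambda}{u^2}\Big[1-\Big(\frac\varepsilon u\Big)^{m-2}\Big]. \tag{1.1}
$$

The parameter $\lambda>0$ is proportional to the square of the applied voltage, and we simply call it the voltage. The parameter $\varepsilon$ measures the thickness of an insulating layer. Throughout, $\Omega\subset\mathbb R^n$ is a smooth bounded domain, $m\ge3$, and

$$
\kappa=\frac{m-2}{m-1},\qquad c=\sqrt{2\kappa\lambda},\qquad Q=\frac c{\sqrt\varepsilon}.
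$$

We fix $u_0\in C^2(\overline\Omega)$ with $0<u_0\le1$ and $u_0=1$ on $\partial\Omega$. For $\varepsilon<\min u_0$, the solution $u^\varepsilon$ starting from $u_0$ is global and satisfies $\varepsilon\le u^\varepsilon\le1$.

For $\varepsilon=0$, the solution $U$ exists up to the *touchdown time* $T=T(\lambda)\le\infty$. There is a pull-in voltage $\lambda^*$ such that classical steady states exist for $\lambda<\lambda^*$, while $T<\infty$ for $\lambda>\lambda^*$ and $u_0\equiv1$ [11].

The regularization was introduced to answer two questions that the canonical model cannot address: how does the membrane move after touchdown, and when is it released?

Iuorio, Popović, and Szmolyan [14] answered the second question for $\Omega=(-1,1)$ and $m=4$. They showed that the bifurcation diagram is $S$-shaped, with lower fold at $\frac34\varepsilon-C\varepsilon^2\ln\varepsilon+O(\varepsilon^2)$ for some $C>0$, and they proposed higher dimensions as a topic for further work. Numerical bifurcation diagrams are computed in [20].

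For the first question, a reduced system for the contact set was derived asymptotically in [18], to which the formal description of the moving front is due. We are not aware of a convergence proof, even for $n=1$. Related rigorous results concern complete extinction in one dimension [10] and the "avalanche" that follows complete blow-up [22].

We call $\lambda$ *regular* if $T(\lambda)<\infty$ and $T(\lambda+\eta)\ge T(\lambda)-O(\eta)$ as $\eta\downarrow0$. For regular $\lambda$, we will see that $U(\cdot,t)$ converges uniformly as $t\uparrow T$ to a profile $U_T$, and that $\Gamma=\{U_T=0\}$ is a nonempty compact subset of $\Omega$. Define

$$
d(x)=\inf\Big\{\int_\gamma U_T\,ds\ \Big|\ \gamma\text{ is a curve in }\Omega\text{ from }\Gamma\text{ to }x\Big\},
$$

and extend $d$ continuously to $\overline\Omega$. Our main result is the following.

**Theorem 1.1 (collapse).** *Let $\lambda$ be regular. As $\varepsilon\to0$:*

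*(i) $u^\varepsilon(x,T+\tau\sqrt\varepsilon)\to U_T(x)$, uniformly on compact subsets of $\{(x,\tau)\in\overline\Omega\times\mathbb R\mid c\tau<d(x)\}$.*

*(ii) $\varepsilon^{-1}u^\varepsilon(x,t)\to1$, uniformly for $t\ge T+\tau\sqrt\varepsilon$ and $(x,\tau)$ in compact subsets of $\{(x,\tau)\in\Omega\times\mathbb R\mid c\tau>d(x)\}$.*

*Moreover:*

*(iii) For every $u_0$, almost every $\lambda$ with $T(\lambda)<\infty$ is regular. If $T(\lambda)<\infty$ and $\Delta u_0\le\lambda u_0^{-2}$, then $\lambda$ is regular. In particular, for $u_0\equiv1$ every $\lambda>\lambda^*$ is regular.*

Thus the point $x$ lands at time

$$
T+\sqrt{\frac{\varepsilon}{2\kappa\lambda}}\;d(x)+o(\sqrt\varepsilon).
$$

The contact line moves with normal speed $Q/U_T$, and the membrane ahead of it is frozen. No assumption is made on the structure of $\Gamma$, and the description remains valid when fronts collide.

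To describe release, call a nonempty compact set $K\subset\Omega$ *$q$-admissible* if it is the zero set of a function $v_K\in C(\overline\Omega)$ that is positive and harmonic in $\Omega\setminus K$, equals $1$ on $\partial\Omega$, and satisfies $\limsup_{v_K\downarrow0}|\nabla v_K|\le q$. The *Bernoulli constant* [8, 13] is

$$
\Lambda=\inf\{q\mid\text{a $q$-admissible set exists}\}.
$$

Comparison with a linear function at an extreme point of $K$ gives $\Lambda\ge1/\operatorname{diam}\Omega$. The *release voltage* $\lambda_*(\varepsilon)$ is the infimum of those $\lambda$ for which (1.1) has more than one positive steady state.

**Theorem 1.2 (release).**

*(i) $\lambda_*(\varepsilon)/\varepsilon\to\Lambda^2/(2\kappa)$ as $\varepsilon\to0$. Given $\delta>0$, for small $\varepsilon$ there are at least three steady states whenever $(\Lambda^2/(2\kappa)+\delta)\varepsilon\le\lambda\le\lambda^*-\delta$. One of them has $\min u<2\varepsilon$, and one is bounded below by a positive constant independent of $\varepsilon$.*

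*(ii) For fixed $\lambda>\lambda^*$, all steady states satisfy $u/\varepsilon\to1$ locally uniformly in $\Omega$.*

*(iii) If $n\ge2$ and $\Omega$ is convex, then*

$$
\lambda_*(\varepsilon)=\Lambda^2\Big(\frac{\varepsilon}{2\kappa}+\frac{\varepsilon^2\ln\varepsilon}{2\kappa^2}\Big)+O(\varepsilon^2). \tag{1.2}
$$

For $\Omega=(-1,1)$ one has $\Lambda=1$, so (i) recovers the leading term of [14]. For the unit disc and $m=4$, (1.2) reads $\lambda_*=e^2\big(\frac34\varepsilon+\frac98\varepsilon^2\ln\varepsilon\big)+O(\varepsilon^2)$. The logarithmic term lowers the release voltage here, whereas it raises it on an interval.

In the absence of a phase space, we use comparison arguments. Composing a one-dimensional layer with an outer function is a familiar device in the theory of flame fronts [3, 6], and tracking a front by balls is in the spirit of [2]. The main difficulty in Theorem 1.1 is that the front is born from a singularity. We must show that *every* point of $\Gamma$ launches a front, with a delay of only $o(\sqrt\varepsilon)$.

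The article is organized as follows. Section 2 introduces the layer profiles, and Section 3 collects auxiliary estimates on the approach to touchdown. Theorems 1.1 and 1.2 are proved in Sections 4 and 5. Section 6 discusses what remains open.

## 2. Comparison Formulation

Write $\mathcal Pw=w_t-\Delta w+f_\varepsilon(w)$, so that supersolutions satisfy $\mathcal Pw\ge0$. Let

$$
F(s)=-\frac1s+\frac{s^{1-m}}{m-1},\qquad\text{so that}\qquad f_\varepsilon(u)=\lambda\varepsilon^{-2}F'(u/\varepsilon).
$$

On $[1,\infty)$, $F$ increases from $-\kappa$ to $0$.

For $k>0$ with $k\ne\kappa$, put $c_k=\sqrt{2k\lambda}$ and $Q_k=c_k/\sqrt\varepsilon$. If $k>\kappa$, let $\beta_k=1$. If $k<\kappa$, let $\beta_k>1$ solve $F(\beta_k)=-k$; then $\beta_k\to1$ as $k\uparrow\kappa$. Define $G_k(v)=\beta_k\varepsilon$ for $v\le0$, and define $G_k(v)$ for $v>0$ by

$$
v=\varepsilon\int_{\beta_k}^{G_k(v)/\varepsilon}\big(1+F(s)/k\big)^{-1/2}\,ds .
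$$

The integrand is $1+O(1/s)$ at infinity. Hence

$$
0\le G_k'\le1,\qquad |G_k(v)-v_+|\le C_k\,\varepsilon|\ln\varepsilon|\quad\text{for }v\le3, \tag{2.1}
$$

and $G_k'\to1$ uniformly on $\{v\ge\delta\}$ for each $\delta>0$. Since $G_k''=f_\varepsilon(G_k)/Q_k^2$ for $v>0$, every smooth function $v(x,t)$ satisfies

$$
\mathcal P\,G_k(v)=G_k'(v)\,(v_t-\Delta v)+f_\varepsilon(G_k(v))\Big(1-\frac{|\nabla v|^2}{Q_k^2}\Big)\qquad\text{in }\{v>0\}. \tag{2.2}
$$

We use $k<\kappa$ for supersolutions. In that case $G_k\in C^{1,1}(\mathbb R)$, and $\mathcal PG_k(v)>0$ almost everywhere in $\{v\le0\}$. We use $k>\kappa$ for subsolutions. In that case $G_k(v)=\varepsilon\le u^\varepsilon$ in $\{v\le0\}$. In both cases, only the set $\{v>0\}$ needs to be examined.

## 3. Approach to Touchdown

This section is auxiliary. It combines the auxiliary function of Friedman and McLeod [9] (see also [12]), a change of variable of the kind used in [5], and Struwe's use of almost everywhere differentiability [24].

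**Lemma 3.1.** *Statement (iii) of Theorem 1.1 holds.*

*Proof.* By comparison, $T(\lambda)$ is nonincreasing. It is therefore differentiable at almost every point where it is finite, which gives the first assertion.

Now let $\Delta u_0\le\lambda u_0^{-2}$ and $T<\infty$. Then $U_t\le0$ and $\mathcal LU_t=0$, where $\mathcal L=\partial_t-\Delta-2\lambda U^{-3}$. So $-U_t$ is a nontrivial nonnegative supercaloric function, and

$$
-U_t\ge C^{-1}\operatorname{dist}(\cdot,\partial\Omega)\qquad\text{on }[T/2,T).
$$

Let $h(s)=s^{-2}$ for $s\le\frac23$ and $h(s)=\frac{27}4(1-s)$ for $\frac23\le s\le1$. This function is convex and $C^1$. A direct calculation gives $\mathcal Lh(U)\le0$ where $U<\frac23$, and $\mathcal Lh(U)\le16\lambda$ elsewhere.

Let $\chi\ge0$ be smooth and equal to $\operatorname{dist}(\cdot,\partial\Omega)^2$ near $\partial\Omega$, so that $\Delta\chi\ge1$ near $\partial\Omega$. For small $\delta>0$, the function $J=tU_t+\delta(h(U)+16\lambda\chi)$ satisfies

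$$
\mathcal LJ\le U_t+16\lambda\delta(1-\Delta\chi)\le0\qquad\text{on }[T/2,T).
$$

It vanishes on $\partial\Omega$ and is nonpositive at $t=T/2$. Hence $J\le0$, and so $U_t\le-\delta_1(U^{-2}-\frac94)$ for some $\delta_1>0$.

For $t\in[T/2,T]$, put

$$
\rho=C_1\eta\, e^{M(t-T/2)},\qquad \vartheta=N\int_{T/2}^t\rho,\qquad W=(1-\rho)\,U(x,t+\vartheta).
$$

If $\eta\le\rho\le\frac1{10}$ and $t+\vartheta<T$, then

$$
W_t-\Delta W+\frac{\lambda(1+\eta)}{W^2}\le\rho\Big[-MU-\tfrac9{10}N\delta_1\big(U^{-2}-\tfrac94\big)+5\lambda U^{-2}\Big].
$$

The right-hand side is negative if first $N$ and then $M$ are chosen large. For large $C_1\ge1$ and small $\eta$, the solution with voltage $\lambda(1+\eta)$ lies above $W$ at $t=T/2$. It stays above $W$ while $t+\vartheta<T$. Since $\vartheta=O(\eta)$, the voltage $\lambda$ is regular. ∎

**Proposition 3.2.** *Let $\lambda$ be regular.*

*(a) There is $U_T\in C(\overline\Omega)$ such that*

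$$
U\ge C^{-1}(T-t)^{1/3},\qquad|\nabla U|\le C(T-t)^{-1/6},\qquad|U-U_T|\le C(T-t)^{1/3}.
$$

*In particular, $\Gamma$ is a nonempty compact subset of $\Omega$.*

*(b) There is $A\ge1$ such that, for each $y\in\Gamma$, each $\delta>0$, and all sufficiently small $\sigma>0$,*

$$
U(x,T-\sigma)\le\sigma^{1/3}\big(A+\delta|x-y|^2/\sigma\big)\qquad\text{on }\overline\Omega.
$$

*(c) For small $\varepsilon$, we have $U\le u^\varepsilon\le(1+C\varepsilon^{1/12})U$ when $t\le T-\varepsilon^{2/3}$.*

*Proof.* Let $U[\mu]$ be the solution with $\varepsilon=0$ and voltage $\mu$. The function $z_\theta=\theta\,U[\lambda/\theta]^3$ solves

$$
z_t=\Delta z-\frac23\frac{|\nabla z|^2}{z}-3\lambda,
$$

with initial and boundary data $\theta u_0^3$. The map $(z,\xi)\mapsto|\xi|^2/z$ is convex, so an average of two solutions is a subsolution. Hence $z_\theta$ is concave in $\theta$.

Write $z=z_1=U^3$ and $p=\partial_\theta z_\theta|_{\theta=1}$. Then

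$$
p_t=\Delta p-\frac43\frac{\nabla z\cdot\nabla p}{z}+\frac23\frac{|\nabla z|^2}{z^2}\,p, \tag{3.1}
$$

and the maximum principle gives $p\ge p_0:=\min u_0^3$.

Since $\lambda$ is regular, there is a constant $M_0$ such that $z_{1-\eta}$ still exists at time $t$ when $\eta=(T-t)/M_0$. Concavity gives $\eta p\le z-z_{1-\eta}\le z$. Therefore

$$
p_0\le p\le\frac{M_0\,z}{T-t}. \tag{3.2}
$$

(a) The first estimate follows from (3.2). Duhamel's formula for $U-1$, with the Dirichlet heat semigroup, then gives

$$
\|\nabla U(t)\|_\infty\le C+C\int_0^t(t-s)^{-1/2}(T-s)^{-2/3}\,ds\le C(T-t)^{-1/6}.
$$

We also have $\|e^{s\Delta}\phi-\phi\|_\infty\le C\sqrt s\,\|\nabla\phi\|_\infty$ when $\phi$ vanishes on $\partial\Omega$. Duhamel's formula thus yields $\|U(t')-U(t)\|_\infty\le C(T-t)^{1/3}$ for $t<t'<T$, which proves (a).

(b) By (3.1), the nonnegative function $\ell=\ln(p/p_0)$ satisfies

$$
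\ell_t-\Delta\ell=\Big|\nabla\ell-\frac23\frac{\nabla z}z\Big|^2+\frac29\frac{|\nabla z|^2}{z^2}\ \ge\ 2|\nabla\ln U|^2 .
$$

For $y\in\Gamma$, (a) and (3.2) show that $\ell(y,t)$ stays bounded as $t\uparrow T$. Let $\mathcal G$ be the Dirichlet heat kernel. Duhamel's formula and Fatou's lemma give

$$
\int_0^T\!\!\int_\Omega\mathcal G(y,x,T-t)\,|\nabla\ln U|^2\,dx\,dt<\infty. \tag{3.3}
$$

Put $w_\sigma(\xi,s)=\sigma^{-1/3}U(y+\sqrt\sigma\,\xi,T+\sigma s)$ for $s\in[-2,-\frac12]$. By (a),

$$
w_\sigma\ge C^{-1},\qquad|\nabla w_\sigma|\le C,\qquad w_\sigma(0,s)\le C.
$$

These functions solve the same equation as $U$, so they are locally precompact together with their gradients.

The rescaled kernel converges locally uniformly to the Gaussian, and the part of (3.3) over $[T-2\sigma,T]$ tends to zero. Hence every limit of $w_\sigma$ is independent of $\xi$. It follows that $w_\sigma(\cdot,-1)\le C+1=:A$ on any fixed ball, for small $\sigma$. Outside a large ball, the gradient bound gives $w_\sigma(\xi,-1)\le C+C|\xi|\le A+\delta|\xi|^2$.

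(c) The function $U$ is a subsolution of (1.1). Let $\eta=\varepsilon^{3/4}$ and $W=U[\lambda/(1+\eta)]\ge U$. For $t\le T-\varepsilon^{2/3}$, (a) gives $\varepsilon/W\le C\varepsilon^{7/9}=o(\eta)$. Since $m\ge3$,

$$
\mathcal PW=\lambda W^{-2}\Big[\frac\eta{1+\eta}-\Big(\frac\varepsilon W\Big)^{m-2}\Big]\ge0,
$$

and so $u^\varepsilon\le W$. By concavity and (3.2),

$$
W^3\le z_{1+\eta}\le z+\eta p\le(1+M_0\varepsilon^{1/12})\,z.\qquad∎
$$

## 4. Analysis of Collapse – Proof of Theorem 1.1

From now on, set

$$
\sigma=\varepsilon^{2/3},\qquad t_1=T-\sigma,\qquad\tau=(t-t_1)/\sqrt\varepsilon .
$$

This $\tau$ differs from the one in Theorem 1.1 by $\varepsilon^{1/6}$, which does not affect the statement.

Proposition 3.2 covers the times $t\le t_1$, and shows that $u^\varepsilon(\cdot,t_1)\to U_T$ uniformly. Since $u^\varepsilon$ is subcaloric,

$$
u^\varepsilon\le U_T+o(1)\qquad\text{uniformly on }\overline\Omega,\text{ for bounded }\tau\ge0. \tag{4.1}
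$$

We treat three regions in turn. Contact is first made in $\mathcal R_1$, a shrinking neighborhood of $\Gamma\times\{T\}$. The region $\mathcal R_2=\{c\tau>d\}$ lies behind the front, and $\mathcal R_3=\{c\tau<d\}$ lies ahead of it.

### 4.1. Region $\mathcal R_1$

**Proposition 4.1.** *There is $S>0$ such that, for every $y\in\Gamma$, every $k<\kappa$, and all sufficiently small $\varepsilon$,*

$$
u^\varepsilon(\cdot,t_1+S\sigma)\le\beta_k\varepsilon\qquad\text{on }B_{2\varepsilon^{1/3}}(y).
$$

*Proof.* Put $\xi=(x-y)/\sqrt\sigma$ and $s=(t-t_1)/\sigma$. We double $A$ and apply Proposition 3.2(b) and (c). For each fixed $\delta>0$ and small $\varepsilon$, we obtain

$$
u^\varepsilon\le\sigma^{1/3}\big(A+\delta|\xi|^2+2n\delta s\big) \tag{4.2}
$$

on $\overline\Omega$ at $s=0$. The right-hand side is caloric and increasing in time, so (4.2) holds for all $s\ge0$.

Let $\gamma=\lambda/(1000A^2)$, $S=3A/\gamma$, and $\delta=\min\{\frac18,\frac\gamma{6n}\}$. On the cylinder $\{\delta|\xi|^2\le4A,\ 0\le s\le S\}$, consider

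$$
v=\sigma^{1/3}\big(2A+2\delta|\xi|^2-\gamma s\big).
$$

By (4.2), $v\ge u^\varepsilon+A\sigma^{1/3}$ on the parabolic boundary. Hence $G_k(v)\ge u^\varepsilon$ there, by (2.1).

Inside the cylinder,

$$
v_t-\Delta v\ge-2\gamma\sigma^{-2/3},\qquad|\nabla v|^2\le C\sigma^{-1/3}\le\tfrac12Q_k^2,\qquad\beta_k\varepsilon\le G_k(v)\le11A\sigma^{1/3}.
$$

The function $f_\varepsilon$ first increases and then decreases, so its minimum on $[\beta_k\varepsilon,11A\sigma^{1/3}]$ is attained at an endpoint. For small $\varepsilon$, that minimum is at least $\lambda\sigma^{-2/3}/(242A^2)$. By (2.2),

$$
\mathcal PG_k(v)\ge\lambda A^{-2}\sigma^{-2/3}\big(\tfrac1{484}-\tfrac1{500}\big)>0 .
$$

Thus $u^\varepsilon\le G_k(v)$. At $s=S$, we have $v\le0$ for $|\xi|\le2$. ∎

The radius $\varepsilon^{1/3}$ is much larger than the width $\sqrt\varepsilon$ of the front. Curvature is therefore negligible in the next step.

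### 4.2. Region $\mathcal R_2$

**Proposition 4.2.** *Statement (ii) of Theorem 1.1 holds.*

The proof rests on the following lower bound for the speed of the front.

**Lemma 4.3.** *Fix $k<\kappa$, $a\in(0,2)$, and $0\le V<c_k/a$. For all sufficiently small $\varepsilon$, the following holds. Let $r\ge\varepsilon^{1/3}$, $R=2r+V\tau_1$, and $\overline B_R(x_0)\subset\Omega$. Suppose that $u^\varepsilon\le a$ on $\overline B_R(x_0)$ for $\tau\in[\tau_0,\tau_0+\tau_1]$, and that $u^\varepsilon\le\beta_k\varepsilon$ on $B_{2r}(x_0)$ at $\tau=\tau_0$. Then*

$$
u^\varepsilon\le\beta_k\varepsilon\quad\text{on }B_{r+V(\tau-\tau_0)}(x_0),\qquad\text{for }\tau\in[\tau_0,\tau_0+\tau_1].
$$

*Proof.* Choose $b\in(a,2)$ and $j$ with $V<j<c_k/b$. Set

$$
v=b(1-E),\qquad E=\exp\Big(-j\,\frac{|x-x_0|-r-V(\tau-\tau_0)}{\sqrt\varepsilon}\Big).
$$

In $\{v>0\}$ we have $|x-x_0|\ge\varepsilon^{1/3}$ and $|\nabla v|\le bj/\sqrt\varepsilon<Q_k$. Moreover,

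$$
v_t-\Delta v=\frac{bjE}\varepsilon\Big(j-V-\frac{(n-1)\sqrt\varepsilon}{|x-x_0|}\Big)\ge0 .
$$

So $G_k(v)$ is a supersolution. On $\partial B_R(x_0)$, and outside $B_{2r}(x_0)$ at the initial time, we have $E\le\exp(-j\varepsilon^{-1/6})$ and hence $G_k(v)\ge a$. Comparison gives $u^\varepsilon\le G_k(v)$. ∎

*Proof of Proposition 4.2.* Fix $k<\kappa$. For $x\in\Omega$, let $\Theta^+(x)$ be the infimum of those $\tau>0$ for which there is a fixed ball about $x$ on which $u^\varepsilon\le\beta_k\varepsilon$ at time $\tau$, for all small $\varepsilon$. By Lemma 4.3 with $V=0$ and $a=1$, this bound persists on a smaller ball for all later times.

Proposition 4.1 and Lemma 4.3, with $a=1$, $V=c_k/2$, $r=\varepsilon^{1/3}$, and $\tau_0=S\varepsilon^{1/6}$, show that $\Theta^+=0$ on $\Gamma$.

Next, let $\overline B_R(x_0)\subset\Omega$ and $x\in B_R(x_0)$. By (4.1), Lemma 4.3 applies with any $a\in(\max_{\overline B_R(x_0)}U_T,2)$ and with $r$ small and fixed. It yields

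$$
c_k\Theta^+(x)\le c_k\Theta^+(x_0)+|x-x_0|\max_{\overline B_R(x_0)}U_T .
$$

Summing over fine partitions of a curve from $\Gamma$ to $x$, we find $c_k\Theta^+\le d$. Since $c_k\to c$ and $\beta_k\to1$ as $k\uparrow\kappa$, and since $u^\varepsilon\ge\varepsilon$, a finite covering completes the proof. ∎

### 4.3. Region $\mathcal R_3$

**Proposition 4.4.** *Statement (i) of Theorem 1.1 holds.*

In this subsection, all balls are intersected with $\overline\Omega$.

**Lemma 4.5.** *Fix $x_0\in\overline\Omega$, $r>0$, $a\in(0,1]$, and $0<\tau_1<ra/c$. There is $\rho>0$ such that, for all small $\varepsilon$, the following holds. If $u^\varepsilon\ge a$ on $B_r(x_0)$ at $\tau=\tau_0$, then $u^\varepsilon\ge a/2$ on $B_\rho(x_0)$ for $\tau\in[\tau_0,\tau_0+\tau_1]$.*

*Proof.* Choose $k>\kappa$, $b\in(a/2,a)$, and $j,V$ with $c_k/b<j<V<r/\tau_1$. Let $2\rho=r-V\tau_1$. Let $\varrho\ge|x-x_0|$ be a smooth function with $|\nabla\varrho|\le1$ that equals $|x-x_0|$ when $|x-x_0|\ge\rho$ and is at most $\rho$ otherwise. Put

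$$
v=b(1-E)-M\sqrt\varepsilon\,(\tau-\tau_0),\qquad E=\exp\Big(-j\,\frac{r-V(\tau-\tau_0)-\varrho}{\sqrt\varepsilon}\Big).
$$

For small $\varepsilon$,

$$
v_t-\Delta v=\frac{bjE}\varepsilon\big(j|\nabla\varrho|^2-V+\sqrt\varepsilon\,\Delta\varrho\big)-M\le-M .
$$

Let $E_0=c_k/(bj)<1$, $v_0=b(1-E_0)/2$, and $M=8\lambda/v_0^2$. We check the sign of (2.2) in two cases.

- Where $E\ge E_0$, we have $\varrho\ge2\rho-O(\sqrt\varepsilon)$. Hence $|\nabla\varrho|=1$ and $|\nabla v|\ge Q_k$, so both terms in (2.2) are nonpositive.
- Where $E<E_0$, we have $v\ge v_0$. Hence $G_k'(v)\ge\frac12$ and $f_\varepsilon(G_k(v))\le4\lambda/v_0^2=M/2$, so again $\mathcal PG_k(v)\le0$.

Moreover, $G_k(v)\le a\le1$ everywhere, and $v\le0$ outside $B_r(x_0)$. Comparison gives $u^\varepsilon\ge G_k(v)$. On $B_\rho(x_0)$, we have $G_k(v)=b+o(1)$. ∎

*Proof of Proposition 4.4.* Call $\tau\ge0$ *free at $x$* if there are $\rho,\alpha>0$ such that $u^\varepsilon\ge\alpha$ on $B_\rho(x)$ during $[0,\tau]$, for all small $\varepsilon$.

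In that case, $u^\varepsilon\to U_T$ uniformly on $B_{\rho/2}(x)\times[0,\tau]$. The upper bound is (4.1). For the lower bound, let $x'\in B_{\rho/2}(x)$ and $\delta>0$. Since $u^\varepsilon_t-\Delta u^\varepsilon\ge-\lambda\alpha^{-2}$ in $B_\rho(x)$, the function

$$
U_T(x')-\delta-N|\cdot-x'|^2-(2nN+\lambda\alpha^{-2})(t-t_1)
$$

stays below $u^\varepsilon$ there, provided that $N=N(\delta,\rho)$ is large and $\varepsilon$ is small.

Let $\Theta^-(x)$ be the supremum of the times that are free at $x$, with $\Theta^-=0$ on $\Gamma$. It remains to prove that $c\Theta^-\ge d$. We first show that

$$
c\,\Theta^-(x)\ge c\inf_{\overline B_r(x)}\Theta^-+r\min_{\overline B_r(x)}U_T . \tag{4.3}
$$

This is trivial if the ball meets $\Gamma$. Otherwise, let $0<a<\min_{\overline B_r(x)}U_T$, and let $\tau_0\ge0$ be either zero or smaller than $\inf_{\overline B_r(x)}\Theta^-$. By the convergence just proved and compactness, $u^\varepsilon\ge a$ on the ball during $[0,\tau_0]$. Lemma 4.5 then gives (4.3).

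Fix $\mu\in(0,1)$, and suppose that $I=\inf_{\overline\Omega}(c\Theta^--\mu d)<0$. Take a minimizing sequence $x_i\to\bar x$. Then $d(\bar x)>0$, so $\alpha:=U_T(\bar x)>0$.

Choose $\mu<\mu_1<\mu_2<1$. Since $\partial\Omega$ is smooth, the ratio of intrinsic to Euclidean distance tends to $1$ at small scales. So for a small fixed $r$ and large $i$,

$$
U_T\ge\mu_2\alpha\quad\text{and}\quad\mu d\ge\mu d(x_i)-\mu_1\alpha r\qquad\text{on }\overline B_r(x_i).
$$

Now (4.3) gives $c\Theta^-(x_i)-\mu d(x_i)\ge I+(\mu_2-\mu_1)\alpha r$, a contradiction. Letting $\mu\uparrow1$ completes the proof. ∎

Lemma 3.1 and Propositions 4.2 and 4.4 together prove Theorem 1.1.

## 5. Analysis of Release – Proof of Theorem 1.2

By the maximum principle, every positive steady state satisfies $\varepsilon<u<1$ in $\Omega$. We recall that $\lambda=\varepsilon Q^2/(2\kappa)$.

We will use the sweeping principle in the following form. Consider a continuous one-parameter family of strict subsolutions that are less than $1$ on $\partial\Omega$. If one member lies below a steady state, then all members do, because a first touching point is impossible.

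### 5.1. Leading order

**Lemma 5.1.** *Let $\varepsilon_j\to0$ and $Q_j\to q<\infty$, and suppose that there are two distinct steady states for each $j$. Then, along a subsequence, there are steady states $u_j$ that converge to $v_K$ for some $q$-admissible set $K$. The convergence is uniform on $\overline\Omega$ and in $C^1$ near $\partial\Omega$. In particular, $q\ge\Lambda$.*

*Proof.* We have $|f_\varepsilon'(u)|\le C\lambda u^{-3}$ for $u\ge\varepsilon$. Poincaré's inequality, applied to the difference of the two states, shows that one of them, $u=u_j$, satisfies $\min u\le C\lambda_j^{1/3}\to0$.

*Interior estimate.* We claim that

$$
|\nabla u|^2\le Q^2+C(n)\sqrt u\,\operatorname{dist}(\cdot,\partial\Omega)^{-2}. \tag{5.1}
$$

Write $f=f_\varepsilon(u)\ge0$, and let $P=|\nabla u|^2-2\int_\varepsilon^uf_\varepsilon$ be Modica's function [19]. We have $\Delta P=2|D^2u|^2-2f^2$ and $D^2u\,\nabla u=\frac12\nabla P+f\nabla u$. Therefore

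$$
|\nabla u|^2\Delta P\ge2f\,\nabla u\cdot\nabla P.
$$

On a ball $B_r(x_0)\subset\Omega$, let $\zeta=1-|x-x_0|^2/r^2$, $X=\nabla u/u$, and $Y=\nabla\zeta/\zeta$. At a positive maximum of $\zeta^2Pu^{-1/2}$, we have $\nabla\ln P=X/2-2Y$ and

$$
0\ge\Delta\ln(\zeta^2Pu^{-1/2})\ge\frac fu\Big(\frac12-\frac{4|Y|}{|X|}\Big)+\frac{|X|^2}4+2X\cdot Y-6|Y|^2+\frac{2\Delta\zeta}\zeta .
$$

Hence $|X|\le C/(r\zeta)$ at that point, and the maximum is at most $C/r^2$. Since $2\int_\varepsilon^uf_\varepsilon\le Q^2$, this proves (5.1).

*Boundary estimate.* Take $k=2\kappa$ and

$$
w_s=2e^{-N\operatorname{dist}(\cdot,\partial\Omega)}-1-\varepsilon-s,\qquad s\in(0,1].
$$

For large fixed $N$, we have $\Delta w_s>0$ and $|\nabla w_s|\ge N\ge Q_k$ in $\{w_s>0\}$. By (2.2), $G_k(w_s)$ is a strict subsolution there. Elsewhere it equals $\varepsilon<u$, and it is less than $1$ on $\partial\Omega$. Sweeping from $s=1$ gives

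$$
u\ge2e^{-N\operatorname{dist}(\cdot,\partial\Omega)}-1-o(1).
$$

By these two estimates, a subsequence converges uniformly to some $v\in C(\overline\Omega)$ with $v=1$ on $\partial\Omega$ and $\min v=0$. Since $\lambda_j\to0$, the limit is harmonic where it is positive, and the convergence is locally $C^1$ there, up to $\partial\Omega$. By (5.1), the set $\{v=0\}$ is $q$-admissible. ∎

**Proposition 5.2.** *Statements (i) and (ii) of Theorem 1.2 hold.*

*Proof.* Lemma 5.1 gives $\liminf\lambda_*/\varepsilon\ge\Lambda^2/(2\kappa)$.

Conversely, let $\Lambda<q<q_1$, and let $K$ be $q$-admissible. Choose $\eta>0$ small and $k<\kappa$ close to $\kappa$, so that $\beta_k<2$ and the function $v=(1+\eta)v_K$ satisfies

$$
|\nabla v|\le q_1\sqrt{k/\kappa}\qquad\text{in }\{0<v<\eta\}.
$$

Let $\widetilde G$ equal $G_k$ on $(-\infty,\eta]$, continued by its tangent line, and set $\phi=\widetilde G(v)$. Since $\widetilde G'(0)=0$, we have $\Delta\phi=\widetilde G''(v)|\nabla v|^2$ weakly in $\Omega$. Thus $\phi$ is a supersolution for every $Q\ge q_1$. It equals $\beta_k\varepsilon$ on $K$, and it exceeds $1$ on $\partial\Omega$ for small $\varepsilon$.

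Let $\psi$ be a classical steady state for $\varepsilon=0$ at voltage $\lambda^*-\delta$. It is a strict subsolution of (1.1) for all $\lambda\le\lambda^*-\delta$.

We now have two ordered pairs of sub- and supersolutions, $\varepsilon\le\phi$ and $\psi\le3$, all with values in $[\varepsilon,3]$. Both $\phi$ and $\psi$ are strict, and $\psi\not\le\phi$. In this situation, the three-solution theorem [1, 23] provides one solution between each pair and a third, distinct solution. This proves (i).

For (ii), every steady state lies below the solution $u^\varepsilon$ with $u_0\equiv1$. The claim follows from Theorem 1.1(ii) and (iii). ∎

### 5.2. The critical contact set

Let $n\ge2$ and let $\Omega$ be convex. A *classical solution* at level $q$ is a $q$-admissible set $K$ with $C^{2,\alpha}$ boundary on which $|\nabla v_K|=q$. We use three known facts.

- **(B1)** There is a convex classical solution $K_0$ at level $\Lambda$, and it contains every $\Lambda$-admissible set [13]. Its boundary is analytic [15].
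- **(B2)** It is the only convex classical solution at level $\Lambda$ [7]; see also [4].
- **(B3)** The convex hull of a $q$-admissible set is $q$-admissible [13]. So is $(1-t)K+tK'$, for $t\in[0,1]$ and convex $q$-admissible sets $K,K'$ [4, 7].

**Lemma 5.3.** *There is a smooth, strictly increasing family $(K_s)_{|s|\le s_0}$ through $K_0$ of classical solutions at levels $\Lambda_s\ge\Lambda$. Moreover, every $\Lambda$-admissible set meets $\partial K_0$.*

*Proof.* For small $\varphi\in C^{5,\alpha}(\partial K_0)$, consider the set bounded by the outward normal graph of $\varphi$. Let $\mathcal S(\varphi)\in C^{4,\alpha}(\partial K_0)$ be the modulus of the boundary gradient of its potential, pulled back to $\partial K_0$. The map $\mathcal S$ is smooth, and the standard linearization [8] gives

$$
\mathcal S'(0)=\Lambda(\mathcal D-\mathcal H).
$$

Here $\mathcal H$ is the sum of the principal curvatures of $\partial K_0$, and $\mathcal D$ is the Dirichlet-to-Neumann operator of $\Omega\setminus K_0$ with zero data on $\partial\Omega$.

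This operator is symmetric and Fredholm of index zero. Since $\Omega\setminus K_0$ is connected, its lowest eigenvalue is simple, with eigenfunction $\varphi_1>0$. If that eigenvalue were nonzero, then $\mathcal S(t\varphi_1)<\Lambda$ everywhere for some small $t$, contrary to the definition of $\Lambda$.

Hence the kernel is spanned by $\varphi_1$, and the constant $1$ is not in the range. The implicit function theorem, applied to $\mathcal S(\varphi)-q=0$, gives a curve of solutions $\varphi=s\varphi_1+O(s^2)$, $q=\Lambda_s$. The definition of $\Lambda$ gives $\Lambda_s\ge\Lambda$.

Suppose that a $\Lambda$-admissible set $K$ misses $\partial K_0$. By (B1) and (B3), the set $K'=(1-t)K_0+t\operatorname{conv}K$ is $\Lambda$-admissible and lies in the interior of $K_0$. For small $t>0$, the least $s$ with $K'\subset K_s$ belongs to $(-s_0,0)$, and $K'$ touches $\partial K_s$.

Outside $K_s$ we have $v_{K'}\ge v_{K_s}$. At the touching point, the normal slope of $v_{K'}$ is at most $\Lambda\le\Lambda_s$. Hopf's lemma forces $v_{K'}=v_{K_s}$ outside $K_s$, and $\Lambda_s=\Lambda$. Since $K'$ is convex, $K'=K_s$, which contradicts (B2). ∎

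We extend $v_{K_s}$ from $\overline\Omega\setminus K_s$ to a function $v_s\in C^4(\overline\Omega)$ that is negative in the interior of $K_s$ and depends continuously on $s$. For $x_0$ in the interior of $K_0$, the maximum principle gives $(x-x_0)\cdot\nabla v_0>0$ outside $K_0$. After decreasing $s_0$, there is therefore $\delta_0>0$ such that $|\nabla v_s|\ge\delta_0$ on $\{v_s\ge-\delta_0\}$.

### 5.3. Logarithmic switchback

Put $a=1/(2\kappa)$ and $L=\ln(1/\varepsilon)$.

**Lemma 5.4.** *There is $C_0$ such that the following holds for small $\varepsilon$. Let $\iota=\pm1$, $|s|\le s_0$, and $Q\in[\Lambda/2,2\Lambda]$, and assume that*

$$
\iota\big(\Lambda_s(1-a\varepsilon L)-Q\big)\ge C_0\varepsilon .
$$

*Then there is $\Phi_s\in C^2(\overline\Omega)$, depending continuously on $s$, with*

$$
\iota\big(\Delta\Phi_s-f_\varepsilon(\Phi_s)\big)>0\ \text{ in }\Omega,\qquad\iota(1-\Phi_s)>0\ \text{ on }\partial\Omega,\qquad\Phi_s\ge\varepsilon-\iota\varepsilon^2 .
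$$

*As $\varepsilon\to0$, $\Phi_s\to(v_s)_+$ uniformly, and in $C^1$ near $\partial\Omega$. On any compact subset of the interior of $K_s$, we have $\Phi_s=\varepsilon-\iota\varepsilon^2$ for small $\varepsilon$.*

*Proof. Step 1: the exact layer.* For $u\ge\varepsilon$, let $\omega(u)=\sqrt{1+F(u/\varepsilon)/\kappa}$, so that $f_\varepsilon=Q^2\omega\omega'$. The function $\omega$ is smooth and has a simple zero at $u=\varepsilon$. It satisfies

$$
\omega=1-\frac{a\varepsilon}u+O\Big(\frac{\varepsilon^2}{u^2}\Big),\quad\omega'=\frac{a\varepsilon}{u^2}+O\Big(\frac{\varepsilon^2}{u^3}\Big),\quad\omega'\asymp\frac\varepsilon{u^2},\quad|\omega''|\le\frac{C\varepsilon}{u^3}.
$$

Let $G$ solve $G'=\omega(G)$ on $\mathbb R$, with $G(0)=2\varepsilon$. Then $G(y)-\varepsilon$ decays exponentially as $y/\varepsilon\to-\infty$. For any function $w$,

$$
\Delta G(w)-f_\varepsilon(G(w))=\omega(G(w))\,\mathcal Nw,\qquad\mathcal Nw:=\Delta w+\omega'(G(w))\big(|\nabla w|^2-Q^2\big).
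$$

Write $g=G(y)$ and $H(y)=\int_\varepsilon^g\omega$. Below, $\omega$ and $\omega'$ are evaluated at $g$ unless stated otherwise. Then $H'=\omega^2$, and

$$
H=g-a\varepsilon\ln\frac g\varepsilon+O(\varepsilon),\qquad y=g+a\varepsilon\ln\frac g\varepsilon+O(\varepsilon), \tag{5.2}
$$

where the second formula requires $y\ge0$.

*Step 2: the ansatz.* Let

$$
\gamma=1-a\varepsilon L-\iota C_1\varepsilon,\qquad v=\gamma v_s,\qquad q=\gamma\Lambda_s,\qquad y=v+2a\varepsilon L .
$$

For small $\varepsilon$, the constants below do not depend on $C_1$. We can write $|\nabla v|^2=q^2(1+2bv)$, where $b(x)$ is bounded in $C^2$ on $\{v_s\ge-\delta_0\}$.

Regard $Z=\frac12(H^2-v^2)$ as a function of $y$. Then

$$
Z'=H\omega^2-v,\qquad Z''=\omega^4-1+2H\omega^2\omega'.
$$

We work in the region $y\ge-2\varepsilon^{2/3}$. For $y\ge0$, (5.2) gives $H-v=2a\varepsilon\ln(1/g)+O(\varepsilon)$. For $y\le0$, we have $g\asymp\varepsilon$. In both cases,

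$$
|H-v|+|Z'|+|\Delta v|\le C\varepsilon g^{-1/3},\quad|v|\le Cg^{2/3},\quad|Z|\le C\varepsilon g^{1/3},\quad|Z''|\le\frac{C\varepsilon}g. \tag{5.3}
$$

For the bound on $\Delta v$, note that it vanishes where $v\ge0$, while $|\Delta v|\le C|v|\le C(H-v)$ where $v<0$.

Let $e=(\varepsilon/g)^{3/2}+\varepsilon g^{-1/3}$. Define $\Psi(y)$ by $\Psi''=N\omega e$ and $\Psi(-\infty)=\Psi'(-\infty)=0$. Since $\omega\,dy=dg$, we have $0\le\Psi'\le CN\varepsilon$ and $0\le\Psi\le CN\varepsilon g$. Our ansatz is

$$
w=y+b(x)Z(y)+\iota\Psi(y).
$$

*Step 3: the residual.* Differentiating, and using (5.3) and $v+Z'=H\omega^2$, we find

$$
|\nabla w|^2=q^2(1+2bH\omega^2)+O_N(\varepsilon),\qquad\Delta w=bq^2Z''+\iota N\omega e|\nabla v|^2+O(\varepsilon g^{-1/3}).
$$

The subscript $N$ marks constants that depend on $N$.

We also have $|G(w)-g|\le|w-y|=O_N(\varepsilon g^{1/3})=o(g)$ and $|\nabla w|^2-q^2=O_N(g)$. So replacing $\omega'(G(w))$ by $\omega'(g)$ as the coefficient of $|\nabla w|^2-q^2$ costs $O_N(\varepsilon^2/g^2)$. Consequently,

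$$
\begin{aligned}
\mathcal Nw={}&bq^2\big(\omega^4-1+4H\omega^2\omega'\big)+\iota N\omega e|\nabla v|^2+\omega'(G(w))(q^2-Q^2)\\
&+O(e)+O_N(\varepsilon^2/g^2).
\end{aligned}
$$

In the first bracket, the terms $\mp4a\varepsilon/g$ cancel. By (5.2), what is left is

$$
O\Big(\frac{\varepsilon^2}{g^2}\Big(1+\ln\frac g\varepsilon\Big)\Big)=O(e).
$$

Since $e\le\omega e+C\varepsilon^2/g^2$, we may fix $N$ so large that

$$
\iota\,\mathcal Nw\ge(C_2/C-C)\,\frac{\varepsilon^2}{g^2}\qquad\text{whenever }\iota(q-Q)\ge C_2\varepsilon . \tag{5.4}
$$

*Step 4: truncation.* Let $\chi(y)\in[0,1]$ be a standard cutoff that equals $1$ for $y\ge-\varepsilon^{2/3}$ and $0$ for $y\le-2\varepsilon^{2/3}$. Set

$$
\Phi_s=\varepsilon+\chi(y)\big(G(w)-\varepsilon\big)-\iota\varepsilon^2 .
$$

Note that $\varepsilon^2f_\varepsilon'(u)=aQ^2F''(u/\varepsilon)$ and $F''(1)=m-2>0$.

Where $\chi<1$, the function $\chi\,(G(w)-\varepsilon)$ is exponentially small in $C^2$, while $-\iota f_\varepsilon(\Phi_s)\ge C^{-1}$. The required differential inequality therefore holds there.

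Where $\chi=1$, the mean value theorem gives

$$
\iota\big(\Delta\Phi_s-f_\varepsilon(\Phi_s)\big)=\omega(G(w))\,\iota\,\mathcal Nw+\varepsilon^2f_\varepsilon'\big(G(w)+O(\varepsilon^2)\big).
$$

If $G(w)/\varepsilon$ lies in a small fixed neighborhood of $1$, the last term is positive. Otherwise $\omega(G(w))\ge C^{-1}$, and the last term is $O(\varepsilon^3/g^3)$. In both cases, (5.4) makes the sum positive when $C_2$ is large.

On $\partial\Omega$, (5.2) gives

$$
\Phi_s=\gamma+a\varepsilon L+O(\varepsilon)=1-\iota C_1\varepsilon+O(\varepsilon).
$$

We fix $C_1$ large, and then take $C_0=C_2+C_1\max_s\Lambda_s$. The remaining assertions follow directly from the construction. ∎

**Proposition 5.5.** *Statement (iii) of Theorem 1.2 holds.*

*Proof.* First let $Q=\Lambda(1-a\varepsilon L)+C_0\varepsilon$. Lemma 5.4, with $\iota=-1$ and $s=0$, gives a supersolution above $\varepsilon$, and hence a steady state with $\min u\le\varepsilon+\varepsilon^2$. A second steady state lies above the function $\psi$ from the proof of Proposition 5.2.

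Conversely, suppose that two steady states exist along a sequence $\varepsilon_j\to0$ with

$$
Q_j\le\Lambda(1-a\varepsilon_jL_j)-C_0\varepsilon_j.
$$

By Lemma 5.1 and (B1), we may assume that $Q_j\to\Lambda$ and $u_j\to v_K$, where $K\subset K_0$ is $\Lambda$-admissible. Since $\Lambda_s\ge\Lambda$, Lemma 5.4 with $\iota=1$ provides strict subsolutions $\Phi_s$ for all $|s|\le s_0$.

We claim that $u_j>\Phi_{s_0}$ for large $j$.

- In a neighborhood of $K_0$, we have $\Phi_{s_0}<\varepsilon_j<u_j$.
- On compact subsets of $\Omega\setminus K_0$, the claim follows from $v_K\ge v_0>(v_{s_0})_+$.
- Near $\partial\Omega$, it follows from Hopf's lemma for $v_K-v_{s_0}$, the $C^1$ convergence, and the strict inequality on $\partial\Omega$.

Sweeping from $s_0$ to $-s_0$ gives $u_j>\Phi_{-s_0}$. In the limit, $K\subset K_{-s_0}$, which contradicts Lemma 5.3.

Hence the value of $Q$ corresponding to $\lambda_*$ is $\Lambda(1-a\varepsilon L)+O(\varepsilon)$. Substituting into $\lambda=a\varepsilon Q^2$ gives (1.2). ∎

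This completes the proof of Theorem 1.2.

**Remark 5.6.** The sign in (1.2) comes from the curvature of the contact line. By (5.2), the tail of a flat layer changes the effective height of the boundary from $1$ to $1+a\varepsilon L$. On a curved contact line, the corrector $bZ$ stays of order $\varepsilon$ only after the shift $y=v+2a\varepsilon L$. The effective height then becomes $1-a\varepsilon L$.

## 6. Discussion and Outlook

We have described both switching events of the regularized membrane model without any symmetry assumption. The same slope condition at the contact line, $|\nabla u|=Q$, governs both. At fixed voltage, $Q$ is large, and the condition forces a fast front whose motion is read off from the touchdown profile of the canonical model. At voltages of order $\varepsilon$, $Q$ is of order one, and the condition becomes the stationary Bernoulli problem. To the orders computed, the exponent $m$ enters only through $\kappa$.

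Three questions remain open. First, for general initial shapes, Theorem 1.1 leaves out a null set of voltages, at which our argument does not control the delay between touchdown and contact. Second, Theorem 1.2 locates the multivalued range but does not count the steady states in it exactly. Third, our proofs depend on the maximum principle, so they do not extend to the bi-Laplacian model, for which the $S$-shape of the bifurcation diagram is posed as an open problem even on an interval [16].
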